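\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\barY}{\overline{Y}}

\begin{document}

\title[From grid estimates to strong rates]{From grid estimates to strong rates for Gaussian rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian processes, rough differential equations, simplified Euler scheme, strong rates}
\subjclass[2020]{60G15, 60H35, 60L20, 65C05, 65C30}

\begin{abstract}
Bayer, Friz, Riedel and Schoenmakers proved that the simplified Euler scheme for a Gaussian rough differential equation converges in every $L^r$ with rate almost $1/\rho-1/2$, where $\rho\in[1,2)$ measures the roughness of the covariance. We give a short, self-contained proof. Two successive piecewise linear approximations of the noise are compared only on the coarser grid, where their increments agree. Three levels of iterated integrals then suffice, and Wick's formula gives the rate. The argument needs only four bounded derivatives of the vector fields.
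\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Gaussian process in $\R^d$ and let $V=(V_1,\dots,V_d)$ be vector fields on $\R^e$. We are interested in simulating the solution of the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
dY_t=V(Y_t)\,d\bX_t,\qquad Y_0\in\R^e,\quad t\in[0,T].
\end{equation}
The main example is fractional Brownian motion (fBm) with Hurst parameter $H\in(1/4,1/2]$. For a dissection $D=(t_k)$ of $[0,T]$, let $X^D$ be the piecewise linear interpolation of $X$, and let $Y^D$ solve the ordinary differential equation $dY^D=V(Y^D)\,dX^D$ with $Y^D_0=Y_0$. Under the assumptions made below, $Y$ is the Wong--Zakai limit:
\begin{equation}\label{eq:wz}
|Y^D-Y|_\infty\to0\quad\text{in probability as the mesh of $D$ tends to $0$,}
\end{equation}
where $|\cdot|_\infty$ is the supremum norm; see \cite[Ch.~10 and 15]{FV10}. This description of $Y$, which contains neither a rate nor a moment bound, is all that we take from the theory of RDEs.

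Write $X_{s,t}=X_t-X_s$, let $I(y)=y$, and regard the $V_i$ as first order differential operators. The simplified step-$N$ Euler scheme \cite{DNT12,FR14} starts at $\barY^D_0=Y_0$ and is given by
\begin{equation}\label{eq:scheme}
\barY^D_{t_{k+1}}=\barY^D_{t_k}+\sum_{n=1}^N\frac1{n!}\sum_{i_1,\dots,i_n}
V_{i_1}\cdots V_{i_n}I\big(\barY^D_{t_k}\big)\,X^{i_1}_{t_k,t_{k+1}}\cdots X^{i_n}_{t_k,t_{k+1}},
\end{equation}
with linear interpolation between grid points. Our purpose is to give a simpler proof of the following theorem of Bayer, Friz, Riedel and Schoenmakers \cite{BFRS16}.

\begin{theorem}[Strong rates]\label{thm:main}
Let $X$ be a continuous, centered Gaussian process whose components are independent and have stationary increments. Suppose that for each component the function $\sigma^2(\tau)=E|X^i_{t,t+\tau}|^2$ is concave and is $O(\tau^{1/\rho})$ as $\tau\to0$, where $\rho\in[1,2)$. Let $V$ be bounded with bounded derivatives up to order four, and let $N=3$. For all $1\le r<\infty$ and $\delta>0$ there is a constant $C$ such that
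\[
\big|\,|Y-\barY^D|_\infty\big|_{L^r}\le Ch^{1/\rho-1/2-\delta}
\]
for every dissection $D$ of mesh at most $h$.
\end{theorem}

For fBm, $\rho=1/(2H)$ and the rate is almost $2H-1/2$. We prove the theorem in its general form, Theorem~\ref{thm:general}, which covers non-stationary increments, less regular vector fields and $N=2$. The complexity bound of \cite{BFRS16} then follows by the argument of Giles \cite{G08}.

\begin{theorem}[Multilevel complexity]\label{thm:ml}
In the setting of Theorem~\ref{thm:main}, let $f\colon C([0,T],\R^e)\to\R^n$ be Lipschitz. Suppose that $M$ consecutive increments of $X$ on a uniform grid can be sampled at cost $O(M\log M)$. Then $Ef(Y)$ can be estimated with mean square error at most $\varepsilon^2$ at cost $O(\varepsilon^{-\beta})$, for every $\beta>2\rho/(2-\rho)$.
\end{theorem}

The proof in \cite{BFRS16} refines the Lipschitz and Euler estimates for RDEs, and makes their constants integrable by means of \cite{CLL13,FR13,FGGR16}. The rate itself comes from Friz--Riedel \cite{FR14}, who estimate four levels of iterated integrals by shuffle identities and multidimensional Young integration, and all higher levels by induction. So many levels are needed because of the error at the \emph{first} level. For fBm, the $1/p$-H\"older norm of $X-X^D$ is roughly $h^{H-1/p}$. To reach the rate $2H-1/2$ one must take $p>4$, and $p\to\infty$ as $H\uparrow1/2$. Riedel--Xu \cite{RX13} shortened the argument for $\rho<3/2$, with a loss in the rate when $\rho>1$. Gassiat--Klose \cite{GK23} obtain Gaussian lifts and approximation rates for them from the Poincar\'e inequality. Huang \cite{H21} proves the almost sure rate for fBm and $N=2$, again using \cite{FR14}.

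We avoid the first level error altogether. Let $D'$ be the bisection of $D$, and compare $X^{D'}$ with $X^D$ \emph{only at the points of $D$}. There the first levels coincide, and the second and third levels are at distance roughly $h^{2H-2/p}$. Thus $p\uparrow4$ gives the full rate and the fourth level never appears. The necessary Gaussian estimate concerns explicit finite sums, and comes down to the Hilbert--Schmidt norm of a covariance matrix (Lemma~\ref{lem:wick}). Moreover, step-$3$ rough paths with a given first level form an affine space. We can therefore join our two paths by a segment and treat the position on it as one more state variable. Stability in the noise becomes stability in the initial value, and a single induction (Lemma~\ref{lem:davie}) replaces both the Lipschitz estimate and the Euler estimate for RDEs.

Several ingredients have earlier sources. The closest work is that of Aida--Naganuma \cite{AN23}. For $H>1/3$ they interpolate between solution and scheme on the grid, and obtain much finer information on the error; see also Liu--Tindel \cite{LT19}. Flint--Lyons \cite{FL15} compare two lifts of one piecewise linear path in the Brownian case. Successive bisection at levels two and three is how Coutin--Qian \cite{CQ02} constructed the lift of fBm. The induction is Davie's \cite{D07}, run in a $C^1$ norm as in Bailleul \cite{B15}. Our integrability argument is that of Cass--Litterer--Lyons \cite{CLL13}, with the Cameron--Martin bound of \cite{FGGR16}, carried out in finite dimensions. We prove everything that we need from these works.

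Section~\ref{sec:det} is deterministic, Section~\ref{sec:prob} proves the strong rates, and Section~\ref{sec:ml} deduces Theorem~\ref{thm:ml}. The appendix fixes notation and states the classical facts (A)--(D) that we use.

\section{Rough path estimates on a grid}\label{sec:det}

Fix $2<p<\theta\le4$, and write $\theta=m+\gamma$ with $m\in\{2,3\}$ and $\gamma\in(0,1]$. Let $V\in\Lip^\theta$. (For Theorem~\ref{thm:main} one only needs $m=3$, $\gamma=1$.) Tensors are truncated at level $m$. Constants in this section depend only on $p,\theta,|V|_{\Lip^\theta}$ and the dimensions. For a word $w=i_1\dots i_n$ put $V_w=V_{i_1}\cdots V_{i_n}$. The Euler step driven by a tensor $g$ is
\[
\cE^gy=y+\sum_{1\le|w|\le m}V_wI(y)\,g^w .
\]

\begin{theorem}\label{thm:det}
Let $x,z\colon[0,1]\to\R^d$ be piecewise linear paths which agree at the points of a dissection $D=(t_k)$, and let $\bx,\bz$ be their signatures. Let $\omega$ be a control, $\varphi=\omega^{1/p}\vee\omega$ and $\varepsilon\ge0$. Assume that for $s<t$ in $D$ and $1\le n\le m$,
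\begin{equation}\label{eq:hyp}
|\bx^n_{s,t}|\vee|\bz^n_{s,t}|\le\varphi(s,t)^n,\qquad
|\bz^n_{s,t}-\bx^n_{s,t}|\le\varepsilon\varphi(s,t)^n .
\end{equation}
If $y_0=y_0'$ and
\[
y_{k+1}=\cE^{\bx_{t_k,t_{k+1}}}y_k+\delta_k,\qquad y'_{k+1}=\cE^{\bz_{t_k,t_{k+1}}}y'_k+\delta'_k,
\]
then
\[
\max_k|y_k-y_k'|\le C\exp\{C\omega(0,1)\}\Big(\varepsilon+\sum_k(|\delta_k|+|\delta_k'|)\Big).
\]
\end{theorem}

We prepare the proof with two lemmas. All times in this section belong to $D$. For every real $c$, the combination $g=\bx+c(\bz-\bx)$ satisfies
\begin{equation}\label{eq:affine}
g_{s,u}\otimes g_{u,t}=g_{s,t},\qquad g^i_{s,t}\,g^j_{s,t}=g^{ij}_{s,t}+g^{ji}_{s,t}\quad(1\le i,j\le d).
\end{equation}
Indeed, the first level of $g$ does not depend on $c$, and $m\le3$. Both identities are therefore affine in $c$, and they hold for $c=0$ and $c=1$.

We may assume $\varepsilon>0$. On the convex set $\R^e\times[0,\varepsilon]$ define
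\[
g_{s,t}(\lambda)=\bx_{s,t}+\frac\lambda\varepsilon(\bz_{s,t}-\bx_{s,t}),\qquad
F_{s,t}(y,\lambda)=\big(\cE^{g_{s,t}(\lambda)}y,\ \lambda\big).
\]
For functions on this set let $|f|_{C^1}=\sup|f|+\sup|\nabla f|$. Here $\nabla$ is the derivative in $(y,\lambda)$, measured in the operator norm. By \eqref{eq:hyp},
\begin{equation}\label{eq:gC1}
|g^w_{s,t}|_{C^1}\le2\varphi(s,t)^{|w|}.
\end{equation}

\begin{lemma}\label{lem:taylor}
If $s\le u\le t$ and $\omega(s,t)^{1/p}\le\tau\le1$, then
\begin{gather}
|F_{s,t}-\mathrm{id}|_{C^1}\le C\tau,\qquad
|\nabla F_{s,t}(a)-\nabla F_{s,t}(b)|\le C\tau|a-b|+C\tau^m|a-b|^\gamma,\label{eq:F}\\
|F_{u,t}\circ F_{s,u}-F_{s,t}|_{C^1}\le C\tau^\theta.\label{eq:defect}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:F} follow from \eqref{eq:gC1}, because $g$ is affine in $\lambda$ and $V_wI\in\Lip^{m-|w|+1+\gamma}$ for $1\le|w|\le m$. For \eqref{eq:defect}, write $g=g_{s,u}(\lambda)$. We claim that for $0\le n<m$ and $f\in\Lip^{n+1+\gamma}$,
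\begin{equation}\label{eq:taylor}
\Big|f(\cE^gy)-\sum_{0\le|w|\le n}V_wf(y)g^w\Big|_{C^1}\le C|f|_{\Lip^{n+1+\gamma}}\,\tau^{n+\gamma}.
\end{equation}
Normalize $f$ to have norm one. The remainder $\mathcal R(y,\zeta)$ in the Taylor expansion of $f(y+\zeta)$ to order $n$ satisfies
\[
|\mathcal R|\le C|\zeta|^{n+1},\qquad|\partial_y\mathcal R|\le C|\zeta|^{n+\gamma},\qquad|\partial_\zeta\mathcal R|\le C|\zeta|^n.
\]
Substitute $\zeta=\cE^gy-y$. Since $|\zeta|_{C^1}\le C\tau$, the remainder has $C^1$ norm at most $C\tau^{n+\gamma}$. In the Taylor polynomial, a term containing $g^{w_1}\cdots g^{w_l}$ with $\sum|w_i|>n$ has $C^1$ norm at most $C\tau^{n+1}$. The other terms are those of degree at most $n$ in
\[
f+\sum_iV_if\,g^i+\sum_{i,j}\Big(\nabla f\cdot V_iV_jI\;g^{ij}+\tfrac12\nabla^2f(V_i,V_j)\,g^ig^j\Big).
\]
The last sum occurs only for $n=2$, and equals $\sum V_iV_jf\,g^{ij}$ by \eqref{eq:affine}. This proves \eqref{eq:taylor}.

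For each word $v$ with $1\le|v|\le m$, apply \eqref{eq:taylor} to $f=V_vI$ and $n=m-|v|$, and multiply by $g^v_{u,t}$. Summing over $v$ shows that $\cE^{g_{u,t}}\cE^{g_{s,u}}y$ and $\cE^{g_{s,u}\otimes g_{u,t}}y=\cE^{g_{s,t}}y$ differ by at most $C\tau^{m+\gamma}$ in $C^1$.
\end{proof}

Let $\Phi_{t_j,t_k}=F_{t_{k-1},t_k}\circ\dots\circ F_{t_j,t_{j+1}}$ be the discrete flow, with $\Phi_{t,t}=\mathrm{id}$.

\begin{lemma}\label{lem:davie}
Every $\Phi_{s,t}$ is Lipschitz with constant at most $L=C\exp\{C\omega(0,1)\}$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Phi-F$. For $s\le u\le t$,
\[
\Gamma_{s,t}=\Gamma_{u,t}\circ\Phi_{s,u}+(F_{u,t}\circ\Phi_{s,u}-F_{u,t}\circ F_{s,u})+(F_{u,t}\circ F_{s,u}-F_{s,t}).
\]
The derivative of the middle term is
\[
\nabla F_{u,t}(\Phi_{s,u})\nabla\Gamma_{s,u}+\big(\nabla F_{u,t}(\Phi_{s,u})-\nabla F_{u,t}(F_{s,u})\big)\nabla F_{s,u}.
\]
Suppose that $\omega(s,t)^{1/p}\le\tau\le1$ and $|\Gamma_{s,u}|_{C^1}\le\tau$. Then $|\nabla\Phi_{s,u}|\le1+C\tau$ and $\tau^m|\Gamma_{s,u}|^\gamma\le\tau^\theta$, so Lemma~\ref{lem:taylor} gives
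\begin{equation}\label{eq:rec}
|\Gamma_{s,t}|_{C^1}\le(1+C\tau)\big(|\Gamma_{s,u}|_{C^1}+|\Gamma_{u,t}|_{C^1}\big)+C\tau^\theta .
\end{equation}

Fix $1<\mu<\theta/p$. We claim that for a small constant $\omega_*\in(0,1]$,
\begin{equation}\label{eq:local}
|\Gamma_{s,t}|_{C^1}\le\omega(s,t)^\mu\qquad\text{whenever }\omega(s,t)\le\omega_*.
\end{equation}
We use induction on the number of cells of $D$ in $[s,t]$. If there is at most one, then $\Gamma_{s,t}=0$. Otherwise let $u$ be the last point of $D\cap[s,t)$ with $\omega(s,u)\le\omega(s,t)/2$, and let $v$ be the next point of $D$. Then $\omega(v,t)\le\omega(s,t)/2$ and $\Gamma_{u,v}=0$. Apply \eqref{eq:rec} to $(u,v,t)$ and then to $(s,u,t)$, with $\tau=\omega(s,t)^{1/p}$. The induction hypothesis yields
\[
|\Gamma_{s,t}|_{C^1}\le\big((1+C\tau)^2\,2^{1-\mu}+C\tau^{\theta-p\mu}\big)\,\omega(s,t)^\mu .
\]
The prefactor is at most $1$ if $\omega_*$ is small, which proves \eqref{eq:local}.

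Now split an arbitrary $[s,t]$ into as few blocks $[u,v]$ as possible, each of which is a single cell or has $\omega(u,v)\le\omega_*$. The union of two adjacent blocks has $\omega>\omega_*$, so there are at most $1+2\omega(0,1)/\omega_*$ blocks. On each of them
\[
|\nabla\Phi_{u,v}|\le C(1+\omega(u,v))^m\le C\exp\{m\,\omega(u,v)\},
\]
by \eqref{eq:gC1} for a single cell and by \eqref{eq:F} and \eqref{eq:local} otherwise. Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The telescoping sum
\[
(y_k,0)-\Phi_{0,t_k}(y_0,0)=\sum_{j<k}\big(\Phi_{t_{j+1},t_k}(y_{j+1},0)-\Phi_{t_{j+1},t_k}(y_{j+1}-\delta_j,0)\big)
\]
has norm at most $L\sum|\delta_j|$. Likewise $(y_k',\varepsilon)$ is within $L\sum|\delta_j'|$ of $\Phi_{0,t_k}(y_0,\varepsilon)$. Finally, $|\Phi_{0,t_k}(y_0,\varepsilon)-\Phi_{0,t_k}(y_0,0)|\le L\varepsilon$.
\end{proof}

\section{Gaussian estimates and strong convergence}\label{sec:prob}

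We work under the assumption of H\"older dominated mixed $(1,\rho)$-variation, as in \cite[Condition~10]{BFRS16}. Many examples are given in \cite{FGGR16}.

\begin{condition}\label{cond}
The process $X$ is continuous, centered and Gaussian, with independent components. There are $\rho\in[1,2)$ and $K<\infty$ such that
\[
\Big(\sum_k\Big(\sum_l\big|EX^i_{t_k,t_{k+1}}X^i_{t'_l,t'_{l+1}}\big|\Big)^\rho\Big)^{1/\rho}\le K|t-s|^{1/\rho}
\]
for all $i$, all $[s,t]\subset[0,T]$ and all dissections $(t_k)$, $(t_l')$ of $[s,t]$.
\end{condition}

\begin{theorem}\label{thm:general}
Assume Condition~\ref{cond}. Let $V\in\Lip^\theta$ with $2\rho<\theta\le4$, let $N\in\{2,3\}$ with $N+1>2\rho$, and let $0<\eta<1/\rho-2/\theta$. For every $1\le r<\infty$ and every dissection $D$ of mesh at most $h$,
\[
\big|\,|Y-Y^D|_\infty\big|_{L^r}\le Ch^\eta,\qquad
\big|\,|Y-\barY^D|_\infty\big|_{L^r}\le C\big(h^\eta+h^{\frac{N+1}{2\rho}-1}\big).
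\]
The constant depends only on $\rho,K,T,\theta,|V|_{\Lip^\theta},\eta,r$ and the dimensions.
\end{theorem}

This contains Corollary~14, Theorem~15 and Corollary~17 of \cite{BFRS16}. There $\theta$ may exceed $4$, and the rate $\eta$ must be smaller than both $\frac1\rho-\frac12$ and $\frac1{2\rho}-\frac1\theta$. Every such $\eta$ is admissible here, with $\theta\wedge4$ in place of $\theta$.

For the proof we rescale time so that $T=1$, and assume $h\le1$. Put
\[
H=\frac1{2\rho},\qquad\kappa=2H-\frac12=H(2-\rho),\qquad\alpha=H-\frac\eta2 .
\]
Then $\eta<\kappa\le H$ and $\alpha>1/\theta$. Fix $p$ with $1/\theta<1/p<\alpha$, and let $m$ be as in Section~\ref{sec:det}. Let $\bX^D$ be the signature of $X^D$. Condition~\ref{cond} implies $|X_{s,t}|_{L^r}\le C|t-s|^H$. It is also scale invariant: the process $u\mapsto(t-s)^{-H}X_{s,s+u(t-s)}$ satisfies it on $[0,1]$ with the same $K$.

\subsection{$L^r$-bounds for a refinement of the grid}

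The rate comes from the following lemma.

\begin{lemma}\label{lem:wick}
Let $D$ be a dissection of $[s,t]$. Choose some cells of $D$, all of length at most $h$, and form $D'$ by inserting one point into each of them. Then $\Delta_{s,t}=\bX^{D'}_{s,t}-\bX^D_{s,t}$ satisfies $\Delta^1_{s,t}=0$ and
\[
|\Delta^n_{s,t}|_{L^r}\le Ch^\kappa|t-s|^{nH-\kappa},\qquad2\le n\le m.
\]
\end{lemma}

\begin{proof}
By scaling and (A) we may take $[s,t]=[0,1]$ and $r=2$. Let $[u_k,v_k]$ be the chosen cells, and let $a_k,b_k$ be the increments of $X$ over the two parts of $[u_k,v_k]$. Up to level three,
\[
\exp(a_k)\otimes\exp(b_k)-\exp(a_k+b_k)=A_k+B(a_k,b_k),\qquad A_k=\tfrac12(a_k\otimes b_k-b_k\otimes a_k),
\]
where $B$ is a fixed homogeneous cubic polynomial with values in the third level. Insert the new points one at a time. Chen's identity gives $\Delta^1_{0,1}=0$ and
\begin{equation}\label{eq:Delta}
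\Delta^2_{0,1}=\sum_kA_k,\qquad
\Delta^3_{0,1}=\sum_k\big(X_{0,u_k}\otimes A_k+A_k\otimes X_{v_k,1}+B(a_k,b_k)\big).
\end{equation}

Let $S_k$ be the set of coordinates of $a_k$ and $b_k$, and put
\[
R_{kl}=\max_{\xi\in S_k,\ \xi'\in S_l}|E\xi\xi'|,\qquad
c_k=\max_{\xi\in S_k}\ \max_{i;\ u,v\in D'}|E\xi X^i_{u,v}|.
\]
Condition~\ref{cond}, with both dissections equal to $D'$, gives $\sum R_{kl}^\rho\le C$ and $\sum c_k^\rho\le C$. By Cauchy--Schwarz, $R_{kl}\le Ch^{2H}$ and $c_k\le Ch^H$. Since $\kappa=H(2-\rho)$, we obtain
\begin{equation}\label{eq:HS}
\sum_{k,l}R_{kl}^2\le Ch^{2\kappa},\qquad\sum_kc_k^2\le Ch^\kappa,\qquad\text{and hence}\quad\sum_{k,l}c_kc_lR_{kl}\le Ch^{2\kappa}.
\end{equation}

The diagonal entries of $A_k$ vanish. The other entries are combinations of products $\xi_k\xi_k'$ of \emph{independent} variables in $S_k$. For these, Wick's formula gives $|E\xi_k\xi_k'\xi_l\xi_l'|\le2R_{kl}^2$. With \eqref{eq:HS} this settles $n=2$.

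By \eqref{eq:Delta}, each coordinate of $\Delta^3_{0,1}$ is a fixed linear combination of sums $\sum_k\xi_k\xi_k'\zeta_k$. Here $\xi_k,\xi_k'\in S_k$, and $\zeta_k$ is a coordinate of an increment between points of $D'$. In each sum, either $\zeta_k\in S_k$ for all $k$, or $\xi_k$ and $\xi_k'$ are independent for all $k$. Expand $E[(\xi_k\xi_k'\zeta_k)(\xi_l\xi_l'\zeta_l)]$ by Wick's formula. Every non-zero pairing joins a factor from $S_k$ in the first triple to a factor from $S_l$ in the second. In the first case this holds because three is odd. In the second case, two of $\xi_k,\xi'_k,\xi_l,\xi'_l$ must be paired with each other, and by independence they lie in different triples.

This pair contributes at most $R_{kl}$. The first triple still has a factor from $S_k$, and the second has one from $S_l$. If these two are paired with each other, the whole pairing is bounded by $CR_{kl}^2$. If not, it is bounded by $R_{kl}c_kc_l$. Summing over $k,l$ and using \eqref{eq:HS} settles $n=3$.
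\end{proof}

\begin{lemma}\label{lem:holder}
Let $D$ be a dissection of $[0,1]$ of mesh at most $h$, let $D'$ be its bisection, and let $\Delta=\bX^{D'}-\bX^D$. Then the random variables
\[
M_D=\sup_{0\le s<t\le1}\frac{\|\bX^D_{s,t}\|}{|t-s|^{1/p}},\qquad
\varepsilon_D=\max_{1\le n\le m}\ \max_{s<t\text{ in }D}\frac{|\Delta^n_{s,t}|}{|t-s|^{n/p}}
\]
satisfy $|M_D|_{L^r}\le C$ and $|\varepsilon_D|_{L^r}\le Ch^\eta$ for every $r<\infty$.
\end{lemma}

\begin{proof}
We first show that, uniformly in $D$,
\begin{equation}\label{eq:moment}
\big|\,\|\bX^D_{s,t}\|\,\big|_{L^r}\le C|t-s|^H.
\end{equation}
Let $D_j$ consist of the first and last points of $D$ in each closed dyadic interval of length $2^{-j}$. Then $D_0=\{0,1\}$, $D_j\subset D_{j+1}$, and $D_j=D$ for large $j$. In each such interval $D_{j+1}$ has at most two new points, which lie between the old ones. So we pass from $D_j$ to $D_{j+1}$ by two refinements as in Lemma~\ref{lem:wick}, with $2^{-j}$ in place of $h$. Since $\bX^{D_0}_{0,1}=\exp(X_{0,1})$ and $\sum2^{-j\kappa}<\infty$, we get \eqref{eq:moment} for $[s,t]=[0,1]$. By scaling it holds for all $s,t\in D$. It also holds within a cell, where $\|\bX^D_{s,t}\|=|X^D_{s,t}|$, and hence for all $s,t$ by subadditivity. Kolmogorov's criterion (B) now bounds $M_D$.

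For $s<t$ in $D$, the mesh of $D\cap[s,t]$ is at most $h\wedge|t-s|$. Since $\eta<\kappa$, Lemma~\ref{lem:wick} gives
\[
|\Delta^n_{s,t}|_{L^r}\le Ch^\eta|t-s|^{nH-\eta}\le Ch^\eta|t-s|^{n\alpha},\qquad2\le n\le m.
\]
Thus $\bW=\bX^D+h^{-\eta}\Delta$ satisfies $|\,\|\bW_{s,t}\|\,|_{L^r}\le C|t-s|^\alpha$ on $D$. By \eqref{eq:affine} it satisfies Chen's identity on $D$, so (B) applies to $(\bW_{0,t})_{t\in D}$. Its $1/p$-H\"older constant $M'$ on $D$ therefore has bounded moments of all orders. Finally, $\varepsilon_D\le h^\eta\max_n(M_D+M')^n$.
\end{proof}

\subsection{An exponentially integrable control}

The obvious control $M_D^p|t-s|$ is too large for Theorem~\ref{thm:det}, because $p>2$. Following \cite{CLL13}, we split $X^D$ into a path of typical size and a more regular shift. Let $1/q=H+1/2$. Then $1\le q<4/3$ and $1/p+1/q>1$.

\begin{lemma}\label{lem:control}
For every $D$ there is a random variable $U\ge0$ with $P(U>u)\le\exp(-u^2/2)$, and almost surely a control $\omega_D$, such that
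\[
\|\bX^D_{s,t}\|\le\omega_D(s,t)^{1/p}\vee\omega_D(s,t),\qquad\omega_D(s,t)\ge t-s,\qquad\omega_D(0,1)\le C(1+U^q).
\]
\end{lemma}

\begin{proof}
Write $X^D=\Lambda\xi$, where $\xi$ is a finite-dimensional standard normal vector and $\Lambda$ is a linear map into the paths that are piecewise linear on $D$. We first show that
\begin{equation}\label{eq:CM}
|\Lambda v|_{q\text{-var};[0,1]}\le C|v|.
\end{equation}
By convexity it suffices to test the variation on dissections $(s_k)\subset D$. The path $\phi=\Lambda v$ equals $E[\langle v,\xi\rangle X^D]$. Let $\rho'$ be conjugate to $\rho$. For real $c_k$, Cauchy--Schwarz, the bound $2|c_kc_l|\le c_k^2+c_l^2$, and H\"older's inequality give
\[
\Big(\sum_kc_k\phi^i_{s_k,s_{k+1}}\Big)^2
\le|v|^2\sum_kc_k^2\sum_l\big|EX^i_{s_k,s_{k+1}}X^i_{s_l,s_{l+1}}\big|
\le K|v|^2|c|^2_{\ell^{2\rho'}}.
\]
As $q$ is conjugate to $2\rho'$, this proves \eqref{eq:CM}.

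Let $A$ be the closed set of those $v$ for which the signature $\bx$ of $\Lambda v$ satisfies $\|\bx_{s,t}\|\le M|t-s|^{1/p}$ for all $s<t$. By Lemma~\ref{lem:holder}, $P(\xi\in A)\ge1/2$ for a constant $M$ independent of $D$. By (C), $U=\operatorname{dist}(\xi,A)$ has the stated tail. Choosing a nearest point of $A$, we get $X^D=x+\phi$ with $x\in\Lambda A$ and $|\phi|_{q\text{-var};[0,1]}\le CU$.

It remains to bound the signature $\bz=\bX^D$ of $x+\phi$. This is the usual translation estimate (cf.\ \cite[Ch.~9]{FV10}), and we include its proof. Differentiating $u\mapsto\bz_{s,u}\otimes\bx_{u,t}$ gives
\[
\bz^n_{s,t}=\bx^n_{s,t}+\sum_{i+j=n-1}\int_s^t\bz^i_{s,u}\otimes d\phi_u\otimes\bx^j_{u,t}.
\]
Since $p\ge q$, the function $\bar\omega(s,t)=(t-s)+|\phi|^p_{q\text{-var};[s,t]}$ is a control. Suppose that $|\bz^i|\le C\bar\omega^{i/p}$ for $i<n$. By Chen's identity, the supremum and the $p$-variation of $u\mapsto\bz^i_{s,u}$ on $[s,t]$ are then at most $C\bar\omega(s,t)^{i/p}$. The same holds for $u\mapsto\bx^j_{u,t}$, with $j$ in place of $i$. Young's inequality (D) gives $|\bz^n|\le C\bar\omega^{n/p}$. By induction,
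\[
\|\bX^D_{s,t}\|\le C\big(|t-s|^{1/p}+|\phi|_{q\text{-var};[s,t]}\big).
\]
As $1/p\le1/q\le1$, we may take for $\omega_D(s,t)$ a large constant multiple of $(t-s)+|\phi|^q_{q\text{-var};[s,t]}$.
\end{proof}

\subsection{$L^r$-rates for the two approximations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $D'$ be the bisection of $D=(t_k)$, and let $\ell_k$ be the length of the path $X^{D'}$ over $[t_k,t_{k+1}]$. Put $Q_n=\sum_k\ell_k^n$. If $nH\ge1$, then
\[
|Q_n|_{L^r}\le C\sum_k|t_{k+1}-t_k|^{nH}\le Ch^{nH-1}.
\]
We have $(m+1)H-1\ge\theta(H-1/\theta)>\eta$. Also $\max_k\ell_k\le Q_n^{1/n}$, and $H-1/n>\eta$ for large $n$. Hence $Q_{m+1}$ and $\max_k\ell_k$ are $O(h^\eta)$ in every $L^r$.

If $dy=V(y)\,dx$ with $x$ piecewise linear, then iterating the chain rule gives
\[
|y_t-\cE^{\bx_{s,t}}y_s|\le C\Big(\int_s^t|dx|\Big)^{m+1},
\]
because $V_wI$ is bounded for $|w|=m+1$. We can thus apply Theorem~\ref{thm:det} to the values of $Y^D$ and $Y^{D'}$ on $D$, with
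\[
x=X^D,\qquad z=X^{D'},\qquad\omega=\omega_D+\omega_{D'},\qquad\varepsilon=\varepsilon_D,\qquad|\delta_k|+|\delta_k'|\le C\ell_k^{m+1}.
\]
By Lemma~\ref{lem:control} and $q<2$, the factor $\exp\{C\omega(0,1)\}$ is at most a random variable $G$ whose moments are all bounded uniformly in $D$. Within the $k$th cell both solutions move by at most $C\ell_k$. Therefore
\[
|Y^{D'}-Y^D|_\infty\le CG(\varepsilon_D+Q_{m+1})+C\max_k\ell_k.
\]
By Lemma~\ref{lem:holder} and Cauchy--Schwarz, the right-hand side has $L^r$ norm at most $Ch^\eta$. Sum this bound over the successive bisections of $D$, whose meshes are at most $2^{-j}h$. The first assertion follows from \eqref{eq:wz} and Fatou's lemma.

If $N=m$, a step of \eqref{eq:scheme} is exactly the Euler step driven by $\bX^D_{t_k,t_{k+1}}=\exp(X_{t_k,t_{k+1}})$. If $N\ne m$, the two differ by at most $C\ell_k^3$, and $3=(N\wedge m)+1$. So Theorem~\ref{thm:det}, with $x=z=X^D$ and $\varepsilon=0$, compares $Y^D$ and $\barY^D$ on $D$. Since $Y^D$ is within $C\max_k\ell_k$ of its own linear interpolation,
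\[
|Y^D-\barY^D|_\infty\le CG(Q_{m+1}+Q_{N+1})+C\max_k\ell_k.
\]
The $L^r$ norm of this is at most $C(h^\eta+h^{(N+1)H-1})$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta=4$ and $N=3$ in Theorem~\ref{thm:general}, and note that $2/\rho-1>1/\rho-1/2$. It remains to check Condition~\ref{cond} (cf.\ \cite{FGGR16}). Consider one component. By continuity, $\sigma^2(\tau)\le C\tau^{1/\rho}$ on all of $[0,T]$. For $J=[u,v]$ write $X_J=X_{u,v}$ and
\[
\psi_J(a)=\tfrac12\big(\sigma^2(|a-u|)-\sigma^2(|a-v|)\big),\qquad\text{so that}\quad EX_JX_{a,b}=\psi_J(b)-\psi_J(a).
\]
The total variation of a non-negative concave function is at most twice its maximum. So the variation of $\psi_J$ on $J$ is at most $C|J|^{1/\rho}$. By concavity, $\psi_J$ is non-increasing on each side of $J$. If $J\subset[s,t]$, its variation on $[s,u]\cup[v,t]$ therefore equals $EX_J^2-EX_JX_{s,t}$. Consequently, for every dissection $(t_l')$ of $[s,t]$,
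\[
\sum_l|EX_JX_{t_l',t_{l+1}'}|\le C|J|^{1/\rho}+|EX_JX_{s,t}|.
\]
Let $J$ run through the cells of a dissection of $[s,t]$. The first terms on the right have $\ell^\rho$ norm $C|t-s|^{1/\rho}$. The sum of the second terms is at most the variation of $\psi_{[s,t]}$ on $[s,t]$, which is again at most $C|t-s|^{1/\rho}$.
\end{proof}

\section{Multilevel Monte Carlo}\label{sec:ml}

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
We may take $f$ real-valued and $\varepsilon$ small. Fix $0<\eta<1/\rho-1/2$, so that $2\eta<1$. Let $P_l$ be $f(\barY^D)$ for the uniform dissection with $2^l$ cells, and put $P_{-1}=0$. Since $P_0\in L^2$, Theorem~\ref{thm:main} gives a constant $c$ such that
\[
|EP_l-Ef(Y)|\le c\,2^{-l\eta},\qquad\operatorname{Var}(P_l-P_{l-1})\le c\,2^{-2l\eta}\qquad(l\ge0).
\]
Let $L$ be the least integer with $c\,2^{-L\eta}\le\varepsilon/\sqrt2$. Independently for $l=0,\dots,L$, average
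\[
N_l=\big\lceil2c(L+1)\varepsilon^{-2}2^{-2l\eta}\big\rceil\le C(L+1)2^{L-l}
\]
independent copies of $P_l-P_{l-1}$, and add the averages. The squared bias and the variance of this estimator are each at most $\varepsilon^2/2$. Its cost is at most
\[
C\sum_{l=0}^LN_l(l+1)2^l\le C(L+1)^32^L=O\big(\varepsilon^{-1/\eta}|\log\varepsilon|^3\big).
\]
Since $1/\eta$ can be arbitrarily close to $2\rho/(2-\rho)$, the theorem follows.
\end{proof}

The same proof applies under Condition~\ref{cond}. If sampling $M$ increments costs $O(M^2)$, the total cost is at most $C\sum N_l4^l\le C(L+1)4^L$. This gives every exponent above $4\rho/(2-\rho)$, as in \cite{BFRS16}.

\appendix

\section{Notation and classical tools}

For an integer $n\ge0$ and $\gamma\in(0,1]$, the space $\Lip^{n+\gamma}$ consists of bounded functions with $n$ bounded derivatives, the $n$th being $\gamma$-H\"older. A \emph{control} is a function $\omega\ge0$ with $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$; we do not require continuity. An example is $|\phi|^q_{q\text{-var};[s,t]}=\sup\sum_k|\phi_{t_k,t_{k+1}}|^q$, where the supremum runs over the dissections of $[s,t]$.

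We use the group of tensors $g=(1,g^1,\dots,g^m)$ with $g^n\in(\R^d)^{\otimes n}$, under the truncated product $\otimes$. Each level carries the Euclidean norm. A letter or word as superscript denotes a coordinate. The \emph{signature} $\bx$ of a piecewise linear path $x$ has levels
\[
\bx^n_{s,t}=\int_{s<u_1<\dots<u_n<t}dx_{u_1}\otimes\dots\otimes dx_{u_n}.
\]
It satisfies Chen's identity $\bx_{s,u}\otimes\bx_{u,t}=\bx_{s,t}$, and $x^i_{s,t}x^j_{s,t}=\bx^{ij}_{s,t}+\bx^{ji}_{s,t}$ by integration by parts. If $x$ is linear on $[s,t]$, then $\bx_{s,t}=\exp(x_{s,t})$.

Put $\|g\|=\max_{1\le n\le m}(n!\,|g^n|)^{1/n}$. The binomial theorem gives $\|g\otimes g'\|\le\|g\|+\|g'\|$, and the finite Neumann series gives $\|g^{-1}\|\le C\|g\|$. Hence $\|g^{-1}\otimes g'\|+\|(g')^{-1}\otimes g\|$ is a metric comparable to its first term. We apply (B) in this metric.

\begin{itemize}
\item[(A)] \emph{Gaussian moments} \cite{J97}. The expectation of a product of centered, jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances of the pairs (Wick's formula). A polynomial $Z$ of degree at most three in such variables satisfies $|Z|_{L^r}\le C_r|Z|_{L^2}$ for $r<\infty$.

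\item[(B)] \emph{Kolmogorov's criterion} \cite[App.~A]{FV10}. Let $(Z_t)_{t\in[0,1]}$ be a continuous process in a Polish metric space, with $|d(Z_s,Z_t)|_{L^r}\le c|t-s|^a$ for some $a\le1$. If $0<b<a-1/r$, then the $b$-H\"older constant of $Z$ has $L^r$ norm at most $C_{a,b,r}\,c$. This also holds for a process indexed by a dissection, uniformly in the dissection. Indeed, embed the space isometrically in a Banach space and interpolate linearly; the hypothesis then holds on $[0,1]$ with $3c$ in place of $c$.

\item[(C)] \emph{Gaussian isoperimetry} \cite{B75}. If $\xi$ is a standard normal vector in $\R^n$, and $A$ is closed with $P(\xi\in A)\ge1/2$, then $P(\operatorname{dist}(\xi,A)>u)\le\exp(-u^2/2)$ for $u\ge0$.

\item[(D)] \emph{Young's inequality} \cite{Y36}. If $p,q\ge1$ and $1/p+1/q>1$, then for Lipschitz functions $f,\phi$ on $[s,t]$,
\[
\Big|\int_s^tf\,d\phi\Big|\le C_{p,q}\big(\sup|f|+|f|_{p\text{-var};[s,t]}\big)\,|\phi|_{q\text{-var};[s,t]}.
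\]
\end{itemize}

\begin{thebibliography}{FGGR16}

\bibitem[AN23]{AN23} S.~Aida and N.~Naganuma, \emph{An interpolation of discrete rough differential equations and its applications to analysis of error distributions}, arXiv:2302.03912.

\bibitem[Bai15]{B15} I.~Bailleul, \emph{Flows driven by rough paths}, Rev. Mat. Iberoam. \textbf{31} (2015), 901--934.

\bibitem[BFRS16]{BFRS16} C.~Bayer, P.~K. Friz, S.~Riedel and J.~Schoenmakers, \emph{From rough path estimates to multilevel Monte Carlo}, SIAM J. Numer. Anal. \textbf{54} (2016), 1449--1483; arXiv:1305.5779.

\bibitem[Bor75]{B75} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem[CLL13]{CLL13} T.~Cass, C.~Litterer and T.~Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. \textbf{41} (2013), 3026--3050.

\bibitem[CQ02]{CQ02} L.~Coutin and Z.~Qian, \emph{Stochastic analysis, rough path analysis and fractional Brownian motions}, Probab. Theory Related Fields \textbf{122} (2002), 108--140.

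\bibitem[Dav07]{D07} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2007); arXiv:0710.0772.

\bibitem[DNT12]{DNT12} A.~Deya, A.~Neuenkirch and S.~Tindel, \emph{A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 518--550.

\bibitem[FL15]{FL15} G.~Flint and T.~Lyons, \emph{Pathwise approximation of SDEs by coupling piecewise abelian rough paths}, arXiv:1505.01298.

\bibitem[FGGR16]{FGGR16} P.~K. Friz, B.~Gess, A.~Gulisashvili and S.~Riedel, \emph{The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory}, Ann. Probab. \textbf{44} (2016), 684--738.

\bibitem[FR13]{FR13} P.~Friz and S.~Riedel, \emph{Integrability of (non-)linear rough differential equations and integrals}, Stoch. Anal. Appl. \textbf{31} (2013), 336--358.

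\bibitem[FR14]{FR14} P.~Friz and S.~Riedel, \emph{Convergence rates for the full Gaussian rough paths}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 154--194.

\bibitem[FV10]{FV10} P.~K. Friz and N.~B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem[GK23]{GK23} P.~Gassiat and T.~Klose, \emph{Gaussian rough paths lifts via complementary Young regularity}, arXiv:2311.04312.

\bibitem[Gil08]{G08} M.~B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. \textbf{56} (2008), 607--617.

\bibitem[Hua21]{H21} C.~Huang, \emph{Optimal convergence rate of modified Milstein scheme for SDEs with rough fractional diffusions}, arXiv:2103.11544.

\bibitem[Jan97]{J97} S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem[LT19]{LT19} Y.~Liu and S.~Tindel, \emph{First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case}, Ann. Appl. Probab. \textbf{29} (2019), 758--826.

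\bibitem[RX13]{RX13} S.~Riedel and W.~Xu, \emph{A simple proof of distance bounds for Gaussian rough paths}, Electron. J. Probab. \textbf{18} (2013), no.~108, 1--22.

\bibitem[You36]{Y36} L.~C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
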